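\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Densities of Picard Rank Jumps for K3 Surfaces by an Extremal Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a K3 surface over a global field of characteristic different from $2$, ordinary and without CM if the characteristic is positive. We give a short proof of Huang's formula for the density of places at which the geometric Picard rank of $X$ increases by a given amount. In each component of the $\ell$-adic monodromy group we take an element with as few root-of-unity eigenvalues as possible. One perturbation argument, the same in all cases, shows that their number is dictated by dimensions and determinants. This replaces the classification of the possible components and the case-by-case construction of matrices in them.
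\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a K3 surface over a global field $K$, and let $p$ be a place of good reduction. Divisor classes specialize injectively, so the geometric Picard ranks satisfy
\[\rho(\overline{X}) \leq \rho(\overline{X}_p).\]
Over a number field, Charles \cite{Charles} found the difference at a density $1$ set of places, after a finite extension of $K$. Huang \cite[Theorem 1.1]{Huang} recently determined its distribution over $K$ itself, for function fields as well as number fields. The purpose of this paper is to give a simpler proof of Huang's theorem.

\subsection{The density formula}

Density means natural density for number fields and Dirichlet density for function fields.

\begin{theorem}[Huang]\label{thm.main}
Let $X$ be a K3 surface over a global field $K$ of characteristic different from $2$. If $K$ is a number field, let $V$ be the transcendental part of the rational Hodge structure on the second cohomology of $X$. If $K$ is a function field, suppose that $X$ is ordinary and without CM, and define $V$ using the canonical lift of $X_{\bar K}$. Put $F=\End_{HS}(V)$ and $n=\dim_F V$.
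\begin{enumerate}
\item For $F$ a CM field and $n$ even, the places with $\rho(\overline{X}_p)=\rho(\overline{X})$ have density $1$.
\item For $F$ totally real and $n$ odd, the places with $\rho(\overline{X}_p)=\rho(\overline{X})+[F:\mathbb{Q}]$ have density $1$.
\item In the two remaining cases, for each $c\geq 0$ the places with $\rho(\overline{X}_p)=\rho(\overline{X})+c$ have density
\[\frac{a_c}{\#\pi_0}.\]
Here $\pi_0$ is the group of components of the transcendental $\ell$-adic monodromy group, and $a_c$ is given by Definition \ref{def.a}.
\end{enumerate}
\end{theorem}

\begin{rem}
Definition \ref{def.a} attaches to a component one sign, a determinant, for each embedding of the maximal totally real subfield $F^+\subseteq F$. Then $a_c$ counts the components with $c/2$ negative signs. Remark \ref{rem.same} checks that this is the constant defined in \cite{Huang}.
\end{rem}

\subsection{Previous works}

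Charles \cite{Charles} combined the Tate and Mumford--Tate conjectures with a count of root-of-unity eigenvalues on the neutral component of monodromy. Costa, Elsenhans and Jahnel \cite{CEJ} observed that in even rank a Frobenius of determinant $-1$ forces a jump. Sawin \cite{Sawin} computed densities of ordinary primes by counting components of the monodromy group.

The proof in \cite{Huang}, the only earlier one that we know, builds on these ideas; it also credits an unpublished manuscript of Sawin and work of Cantoral-Farf\'an, Li, Mantovan, Pries and Tang. It chooses a suitably split prime $\ell$ and adapted bases, computes the normalizer of the neutral component, and lists representatives for its cosets. It then takes the four cases in turn, bounding the number of root-of-unity eigenvalues on each coset from below and building block rotation matrices to attain the bound. Related descriptions of the components appear in \cite{EJtrace,EJcomp,CanLin}.

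\subsection{Proof strategy}

Our arithmetic inputs are those of \cite{Huang}: the Tate and Mumford--Tate conjectures for the surfaces in question, Zarhin's description of the Hodge group, and Chebotarev's theorem. As there, they reduce the problem to finding the least number of root-of-unity eigenvalues on each component.

To find this number we start from an element $g$ that attains it. Suppose that $g$ had finite order on a nonzero totally isotropic subspace $L$ stable under $g$ and $F$. Rescaling $L$ by $2$ and its dual by $1/2$ would remove some roots of unity without leaving the component, so there is no such $L$. It follows that when a power of $g$ first returns to an $F^+$-eigenspace, its only possible root-of-unity eigenvalues there are a simple $1$ and a simple $-1$. The dimension and the determinant then say how many occur.

This gives the minimum exactly, without separate upper and lower bounds. It needs no normalizer computation, coset representatives or test matrices, and it works for every $\ell\neq\operatorname{char}K$. The cases of Theorem \ref{thm.main} appear only when the final formula is evaluated. The two tools in the perturbation are classical: the Cayley transform, and the passage to $L^{\perp}/L$ familiar from the theory of Witt groups.

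\subsection{Organization of the paper}

In \S 2 we state the results that we quote. In \S 3 we prove Theorem \ref{thm.main}; the new argument consists of Lemma \ref{lemma.scale} and Proposition \ref{prop.min}. The theorems of \cite{Huang} on cycles of prescribed norm are not considered here.

\section{Preliminaries}

Let $X$, $V$ and $F$ be as in Theorem \ref{thm.main}, where $V$ is formed using a fixed complex embedding of $K$, or of the ring of Witt vectors of $\bar K$. Fix a prime $\ell\neq\operatorname{char}K$. Let $W$ be the orthogonal complement of $\NS(\overline X)$ in $H^2_{\text{\'et}}(\overline X,\Qlb(1))$. The cup product is a nondegenerate symmetric form $\psi$ on $W$, and $u^*$ denotes the adjoint of $u\in\End(W)$.

Let $\Gamma\subset\Or(W)$ be the image of the absolute Galois group of $K$. The \emph{monodromy group} $G$ is the Zariski closure of $\Gamma$, and $\pi_0=G/G^{\circ}$. We identify algebraic groups with their $\Qlb$-points and regard each $b\in\pi_0$ as a subset of $G$.

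\subsection{The neutral component of monodromy}

The Hodge group $\Hg(V)$ is the Mumford--Tate group of $V(1)$. By the definition of $F$, its commutant in $\End(V)$ is $F$.

\begin{theorem}[Zarhin, {\cite[Theorems 1.5.1, 1.6, 2.2.1 and 2.3.1]{Zarhin}}]\label{thm.Zarhin}
The algebra $F$ is a totally real or CM field, on which the adjoint for the cup product is complex conjugation. The group $\Hg(V)$ is the neutral component of the group of $F$-linear isometries of $V$.
\end{theorem}

\begin{theorem}[Tankeev \cite{Tankeev}; Jiang {\cite[Theorem 1.3]{Jiang}}]\label{thm.MT}
The comparison isometry $W\cong V(1)\otimes\Qlb$ identifies $G^{\circ}$ with $\Hg(V)_{\Qlb}$.
\end{theorem}

\begin{rem}
Tankeev treats number fields, and Jiang's preprint treats function fields. Jiang's theorem is applied to the Kuga--Satake abelian variety of $X$. The Mumford--Tate group in that theorem can equivalently be defined by the canonical lift \cite[\S 1.1.1]{BroeJiang}, and the canonical lift of an ordinary K3 surface preserves the N\'eron--Severi group and is compatible with the Kuga--Satake construction \cite{Nygaard,MP}. The hypotheses on $X$ in positive characteristic play no further role.
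\end{rem}

Put $A=F\otimes\Qlb\subseteq\End(W)$. This is a product of fields, stable under $*$. The two theorems give:
\begin{enumerate}
\item[(M1)] $G^{\circ}$ is the neutral component of the group of $A$-linear isometries of $W$;
\item[(M2)] $A$ is the commutant of $G^{\circ}$, and is therefore normalized by $G$.
\end{enumerate}

\subsection{The Tate conjecture}

For a linear automorphism $g$, let $m(g)$ be the number of its eigenvalues that are roots of unity, counted with algebraic multiplicity. Thus $m(g^k)=m(g)$ for all $k\geq1$. From now on $p$ is a place of good reduction not dividing $2\ell$.

The Tate conjecture holds for K3 surfaces over finite fields of odd characteristic (\cite{MP}; see also \cite{IIK}): the classes in $H^2_{\text{\'et}}(\overline X_p,\Qlb(1))$ fixed by a power of Frobenius are exactly those in the span of $\NS(\overline X_p)$. This span is nondegenerate, so it has a Frobenius-stable complement, on which no eigenvalue can be a root of unity. Since Galois acts on $\NS(\overline X)$ through a finite group, smooth proper base change gives
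\begin{equation}\label{eq.tate}
\rho(\overline X_p)-\rho(\overline X)=m(\Frob_p),
\end{equation}
where $\Frob_p\in\Gamma$ acts on $W$. The characteristic polynomial of Frobenius is rational on $H^2$ by \cite{Deligne}, and on $\NS(\overline X)$, hence also on $W$.

\subsection{Chebotarev's theorem}

The following consequence of Chebotarev's theorem is standard; see \cite[Chapters 5 and 6]{Serre}. We recall a proof that covers both kinds of global field.

\begin{lemma}\label{lemma.null}
Let $Z\subset G$ be Zariski closed and stable under conjugation. If $Z$ contains no component of $G$, then the places with $\Frob_p\in Z$ have density $0$.
\end{lemma}

\begin{proof}
Measure a closed subset of $G$ by the Haar measure of its intersection with $\Gamma$. Let $Y$ be an irreducible closed subset of positive measure and least dimension. Distinct $\Gamma$-translates of $Y$ have equal measure and meet in null sets, so there are finitely many of them. The stabilizer of $Y$ is thus a closed subgroup containing a finite index subgroup of $\Gamma$, and so it contains $G^{\circ}$. Hence $\dim Y=\dim G$, and $Z$ is null. Being closed, $Z\cap\Gamma$ therefore maps onto an arbitrarily small proportion of a suitable finite quotient of $\Gamma$. Apply Chebotarev's theorem to these quotients (for function fields, \cite[Theorem 9.13A]{Rosen}).
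\end{proof}

\section{Density of Picard Rank Jumps}

For $b\in\pi_0$ put
\[\mu(b)=\min_{g\in b}m(g).\]
This is a class function on $\pi_0$. We begin with the reduction to group theory, which is the step shared with \cite{Sawin,Huang}.

\begin{proposition}\label{prop.density}
The places with $\rho(\overline X_p)=\rho(\overline X)+c$ have density $\#\{b\in\pi_0:\mu(b)=c\}/\#\pi_0$.
\end{proposition}

\begin{proof}
Choose $N\geq1$ such that $\zeta^N=1$ for every root of unity $\zeta$ of degree at most $22$ over $\mathbb{Q}$. The set
\[Z=\bigcup_{b\in\pi_0}\{g\in b:(T-1)^{\mu(b)+1}\text{ divides }\det(T-g^N)\}\]
is closed and stable under conjugation. It contains no component $b$, because it omits the elements of $b$ that minimize $m$. If $\Frob_p\in b\setminus Z$, then $m(\Frob_p)=\mu(b)$, since all root-of-unity eigenvalues of $\Frob_p$ satisfy $\zeta^N=1$. The claim now follows from \eqref{eq.tate}, Lemma \ref{lemma.null}, and Chebotarev's theorem for the finite quotient $\pi_0$ of $\Gamma$.
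\end{proof}

\subsection{The signs of a component}

Let $F^+$ be the maximal totally real subfield of $F$, and let $d=[F^+:\mathbb{Q}]$. The self-adjoint part of $A$ is $A^+=F^+\otimes\Qlb$. Its eigenspaces give an orthogonal decomposition into $A$-stable subspaces
\[W=\bigoplus_{\tau\colon F^+\hookrightarrow\Qlb}W_{\tau},\qquad \dim W_{\tau}=\dim_{F^+}V.\]
Conjugation by an isometry commutes with $*$. So by (M2) the group $G$ normalizes $A^+$ and permutes the $d$ spaces $W_\tau$, and this permutation action factors through $\pi_0$.

\begin{defn}\label{def.a}
Let $b\in\pi_0$ and $g\in b$. For each $\tau$, let $k_\tau\geq1$ be least with $g^{k_\tau}W_\tau=W_\tau$, and put
\[g_\tau=g^{k_\tau}|_{W_\tau}\in\Or(W_\tau),\qquad \varepsilon_\tau(b)=\det g_\tau\in\{\pm1\}.\]
The sign is independent of $g$ because $b$ is connected. Set
\[J(b)=\sum_\tau\bigl(1-\varepsilon_\tau(b)\bigr),\qquad a_c=\#\{b\in\pi_0:J(b)=c\}.\]
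\end{defn}

\subsection{Elements with the fewest roots of unity}

The next lemma supplies the perturbation.

\begin{lemma}\label{lemma.scale}
Let $L\subset W$ be totally isotropic and $A$-stable. Then some $x\in G^{\circ}$ preserves $L$ and $L^\perp$, and acts on $L$, $L^{\perp}/L$, $W/L^{\perp}$ by the scalars $2$, $1$, $1/2$.
\end{lemma}

\begin{proof}
As $A$ is semisimple, there is an $A$-linear projection $e$ of $W$ onto $L$. Its adjoint $e^*$ is an $A$-linear projection with kernel $L^{\perp}$. So $\xi=e-e^*$ is $A$-linear, satisfies $\xi^*=-\xi$, and acts on the three subquotients by $1$, $0$, $-1$. The maps
\[x_t=(1+t\xi)(1-t\xi)^{-1},\qquad t\neq\pm1,\]
form a connected family of $A$-linear isometries with $x_0=1$. They lie in $G^{\circ}$ by (M1). Take $x=x_{1/3}$.
\end{proof}

\begin{proposition}\label{prop.min}
For every $b\in\pi_0$,
\[\mu(b)=\begin{cases} d&\text{if $\dim_{F^+}V$ is odd,}\\ J(b)&\text{if $\dim_{F^+}V$ is even.}\end{cases}\]
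\end{proposition}

\begin{proof}
Choose $g\in b$ with $m(g)=\mu(b)$, and fix $\tau$. We claim that
\begin{equation}\label{eq.claim}
\text{$g_\tau$ has no isotropic eigenvector whose eigenvalue is a root of unity.}
\end{equation}
Suppose that $v$ is one. For $a\in A$, the element $a+a^*\in A^+$ acts on $W_\tau$ as a scalar, so $2\psi(av,v)=\psi((a+a^*)v,v)=0$. As $A$ is stable under $*$, the subspace $Av\subseteq W_\tau$ is totally isotropic. So is
\[L=Av+gAv+\dots+g^{k_\tau-1}Av,\]
because its summands lie in distinct eigenspaces of $A^+$. Since $gA=Ag$ and $g^{k_\tau}v$ is a multiple of $v$, the space $L$ is stable under $A$ and $g$. Some positive power of $g$ lies in $G^\circ$ and fixes $v$. It commutes with $A$ and $g$, so it is the identity on $L$. Thus all eigenvalues of $g$ on $L$, and on the dual space $W/L^{\perp}$, are roots of unity.

Take $x$ as in Lemma \ref{lemma.scale}. Replacing $g$ by $xg\in b$ multiplies the eigenvalues on $L$ by $2$ and those on $W/L^\perp$ by $1/2$, and leaves those on $L^{\perp}/L$ unchanged. Hence $m(xg)=m(g)-2\dim L<\mu(b)$. This contradiction proves \eqref{eq.claim}.

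An eigenvector of an isometry is isotropic unless its eigenvalue is $\pm1$. By \eqref{eq.claim}, no other root of unity is an eigenvalue of $g_\tau$. Every plane over $\Qlb$ contains a nonzero isotropic vector, so \eqref{eq.claim} also shows that each of $\ker(g_\tau\pm1)$ is zero or a nondegenerate line. Such a line has a $g_\tau$-stable complement, namely its orthogonal. Therefore $1$ and $-1$ each have algebraic multiplicity at most $1$.

The remaining eigenvalues of the isometry $g_\tau$ come in pairs $\alpha,\alpha^{-1}$. If $\dim W_\tau$ is odd, exactly one of $\pm1$ therefore occurs, and $m(g_\tau)=1$. If $\dim W_\tau$ is even, then either neither occurs and $\det g_\tau=1$, or both occur and $\det g_\tau=-1$; that is, $m(g_\tau)=1-\varepsilon_\tau(b)$. Finally, $g^{d!}$ acts on each $W_\tau$ as a positive power of $g_\tau$, so
\[\mu(b)=m(g^{d!})=\sum_\tau m(g_\tau).\qedhere\]
\end{proof}

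\begin{proof}[Proof of Theorem \ref{thm.main}]
We combine Propositions \ref{prop.density} and \ref{prop.min}. The number $\dim_{F^+}V$ is odd exactly when $F$ is totally real and $n$ is odd. In that case $\mu(b)=d=[F:\mathbb{Q}]$ for all $b$, which is (2). In every other case $\mu=J$, which gives (3).

For (1), it remains to see that $J=0$. If $F$ is CM, then $W_\tau$ is the sum of two totally isotropic $F$-eigenspaces of dimension $n$, which $g_\tau$ preserves or exchanges by (M2). With respect to dual bases of these spaces, $g_\tau$ has the form
\begin{equation}\label{eq.swap}
\begin{pmatrix}M&0\\0&{}^tM^{-1}\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}0&{}^tM^{-1}\\M&0\end{pmatrix},
\end{equation}
with determinant $1$ or $(-1)^n$ respectively. For even $n$, every sign $\varepsilon_\tau(b)$ is thus $1$.
\end{proof}

\subsection{Comparison with earlier formulas}

\begin{rem}\label{rem.same}
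In \cite[\S 3.2.1]{Huang}, the spaces $W_\tau$ are identified with one another by a choice of bases, and a component is labelled $(\delta,\sigma)\in(\mathbb{Z}/2\mathbb{Z})^d\rtimes S_d$ if it contains
\[g=b_\sigma\diag(r^{\delta_1},\dots,r^{\delta_d}).\]
Here $b_\sigma$ permutes the blocks. The involution $r$ is a reflection if $F$ is totally real, and is the second matrix in \eqref{eq.swap} with $M=I$ if $F$ is CM. The constant $a_c$ is defined there by counting the components for which $c=2\sum|C|$, the sum being over the cycles $C$ of $\sigma$ with $\delta(C)=\sum_{i\in C}\delta_i$ odd. For $\tau$ in any cycle $C$ we have $g_\tau=r^{\delta(C)}$, and $\det r=-1$ in both cases of Theorem \ref{thm.main}(3). Hence $\varepsilon_\tau(b)=(-1)^{\delta(C)}$, and the two definitions of $a_c$ agree.
\end{rem}

\begin{rem}
If $\dim_{F^+}V$ is even, a permutation of the blocks has determinant $1$. The determinant of $g\in b$ on $W$, which is the jump character of \cite{CEJ}, is then the product of the signs $\varepsilon_\tau(b)$ with one $\tau$ taken from each cycle. Proposition \ref{prop.min} shows that the parity and determinant obstructions, applied to each $F^+$-eigenspace separately, account for the entire jump at a density $1$ set of places.
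\end{rem}

\end{document}
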